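\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}
\newcommand\HH{\mathbb{H}}
\newcommand\1{\mathbf{1}}
\newcommand\vd{\mathrm{d}}
\newcommand\C{\mathcal{C}}
\newcommand\FC{\mathcal{F}C_0^\infty}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Path space over manifolds with boundary]
{Failure of the Poincar\'e inequality on the path space\\ of a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

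\begin{abstract}
We study the Cameron--Martin gradient on the path space of a reflecting diffusion. Its closability, the Poincar\'e inequality and the log-Sobolev inequality, all classical over closed manifolds, are shown to fail over every manifold with non-empty boundary, whatever the curvature. The reason is that each functional of the set of boundary times is a limit of cylindrical functions with vanishing energy. For boundaries with non-degenerate second fundamental form, the closable part of the energy is computed. For Euclidean domains with positively curved boundary, the functionals of zero energy are identified, and the log-Sobolev inequality is recovered conditionally on them.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $M$ be a complete connected Riemannian manifold of dimension $d$ with smooth, possibly empty, boundary $\partial M$ and interior $\mathring M$. We write $N$ for the inward unit normal and $\II(v,w)=-\langle\nabla_vN,w\rangle$ for the second fundamental form. Fix a smooth vector field $Z$, a point $x\in M$ and a time $T>0$. The reflecting diffusion with generator $L=\frac12\Delta+Z$ solves
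\[
\vd X_t=u_t\circ\vd B_t+Z(X_t)\,\vd t+N(X_t)\,\vd l_t,\qquad X_0=x.
\]
Here $B$ is a Brownian motion in $\R^d$, the frame $u_t\colon\R^d\to T_{X_t}M$ is the horizontal lift of $X$, and $l$ is the boundary local time. We suppose that $X$ does not explode. Its completed filtration is $(\mathscr F_t)$, and all random variables are $\mathscr F_T$-measurable.

Let $\HH$ be the space of absolutely continuous $h\colon[0,T]\to\R^d$ with $h_0=0$ and $|h|^2:=\int_0^T|\dot h_s|^2\,\vd s<\infty$, and put
\[
\FC=\big\{f(X_{t_1},\dots,X_{t_m}):\ 0<t_1<\dots<t_m\le T,\ f\in C_0^\infty(M^m)\big\}.
\]
The support of $f$ is compact and may meet the boundary. The gradient of $F\in\FC$ is the $\HH$-valued random variable $DF$ given by
\[
D_hF=\langle DF,h\rangle=\sum_{i=1}^m\big\langle\nabla_if(X_{t_1},\dots,X_{t_m}),u_{t_i}h_{t_i}\big\rangle,
\]
and the energy of $F$ is $\mathcal E(F)=\E|DF|^2$.

If $M$ is compact and $\partial M=\varnothing$, analysis on path space rests on three results, valid for all $F\in\FC$:
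\begin{enumerate}[1)]
\item (integration by parts, Driver \cite{Dr}) for $h\in\HH$,
\begin{equation}\label{IBP}
\E[D_hF]=\E\Big[F\int_0^T\big\langle\dot h_s+u_s^{-1}\big(\tfrac12\Ric-\nabla Z\big)u_sh_s,\vd B_s\big\rangle\Big];
\end{equation}
\item (Poincar\'e inequality, Fang \cite{Fa}) $\Var(F)\le C\,\mathcal E(F)$;
\item (log-Sobolev inequality, Hsu \cite{Hs97}, Aida and Elworthy \cite{AE})
\[
\Ent(F^2):=\E[F^2\log F^2]-\E[F^2]\log\E[F^2]\le C\,\mathcal E(F).
\]
\end{enumerate}
See also \cite{CHL}, and \cite{ELL,Wbook} for non-zero drift. By 1) the form $\mathcal E$ is closable, and its closure defines the Ornstein--Uhlenbeck process on path space \cite{DR}. Naber \cite{Na} showed that refined versions of 2) and 3) characterize two-sided Ricci bounds.

With a boundary, the derivative of the heat semigroup is represented by Hsu's multiplicative functional \cite{Hs02}. It damps tangent vectors by $\Ric$ and $\II$, and it removes their normal component at every visit to $\partial M$. F.-Y.~Wang \cite{Wa11,Wbook} proved analogues of 1)--3) for the \emph{damped} gradient built from this functional. On a closed manifold the damped gradient and $D$ have equivalent norms, but that comparison does not extend across the boundary projections. For $D$ itself, Zambotti \cite{Za} found an integration by parts formula on the half-line in which the divergence is a generalized functional. F.-Y.~Wang and B.~Wu \cite{WW} consider path space inequalities for $D$ with weights formed from bounds on the curvature and on $\II$; see Remark~\ref{remW}.

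This leaves a basic question. \emph{Do closability and the inequalities {\rm2)} and {\rm3)} persist for the gradient $D$ on manifolds with boundary, at least when the boundary is convex or totally geodesic?}

We show in Section~\ref{S2} that the answer is negative for every non-empty boundary. The obstruction is the \emph{contact set}
\[
\C=\{t\in[0,T]:X_t\in\partial M\},
\]
which can be read from the path by a test that is insensitive to Cameron--Martin perturbations. Section~\ref{S3} describes the directions in which one can still integrate by parts, and computes the closable part of $\mathcal E$ when $\II$ is non-degenerate. In Section~\ref{S4} we prove that, in a convex Euclidean domain, 2) and 3) hold with the Gaussian constants once the times and places of contact are given.

\section{Characterization of manifolds without boundary}\label{S2}

The main results are the following two theorems.

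\begin{theorem}\label{th1}
For compact $M$, the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $\partial M=\varnothing$;
\item[\rm(ii)] for each $h\in\HH$ there is $\xi\in L^2$ with $\E[D_hF]=\E[F\xi]$ for all $F\in\FC$;
\item[\rm(ii')] $(\mathcal E,\FC)$ is closable in $L^2$;
\item[\rm(iii)] there is $C$ with $\Var(F)\le C\,\mathcal E(F)$ for all $F\in\FC$;
\item[\rm(iii')] for each $r>0$ there is $C_r$ with $\Var(F)\le C_r\,\mathcal E(F)+r\|F\|_\infty^2$ for all $F\in\FC$;
\item[\rm(iv)] there is $C$ with $\Ent(F^2)\le C\,\mathcal E(F)$ for all $F\in\FC$;
\item[\rm(iv')] there is $C$ with $\Ent(F^2)\le C\,\mathcal E(F)+C\,\E[F^2]$ for all $F\in\FC$.
\end{enumerate}
Each of {\rm(ii)--(iv')} implies {\rm(i)} also when $M$ is not compact.
\end{theorem}

For an interval $I=[a,b]$ with $0<a<b\le T$, let $E_I=\{\C\cap I\ne\varnothing\}$. These events generate the $\sigma$-field $\sigma(\C)$.

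\begin{theorem}\label{th2}
Let $1<p<\infty$, and let $G\in L^p$ be $\sigma(\C)$-measurable. Then there are $F_n\in\FC$ such that
\[
\E|F_n-G|^p\to0\qquad\text{and}\qquad\E|DF_n|^p\to0 .
\]
\end{theorem}

\begin{remark}\label{remW}
Since $p$ is arbitrary, H\"older's inequality shows that the inequalities remain false if $\mathcal E(F)$ is replaced by $\E[W|DF|^2]$ with any weight $W\in L^{1+\eps}$. The theorem covers flat manifolds with totally geodesic boundary. It therefore excludes any inequality of the type considered in \cite{WW} that reduces to 2) or 3) when the curvature bounds vanish: the boundary projections cannot be omitted.

Neumann conditions on $f$ make no difference. Indeed, one may compose $f$ in each variable with a uniformly Lipschitz map that retracts a thin collar onto $\partial M$ along the normal geodesics, and then let the width of the collar tend to zero.
\end{remark}

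As $D$ will turn out not to be closable, we work with the closure of its graph,
\[
\Gamma_p=\overline{\{(F,DF):F\in\FC\}}\subset L^p\times L^p(\Omega;\HH).
\]
The first lemma collects its rules of calculus. Cut-offs as in (c) are a standard tool on path space, see for instance \cite{CW}.

\begin{lemma}\label{calc}
\begin{enumerate}[\rm(a)]
\item If $F=f(X_{t_1},\dots,X_{t_m})$ with $f$ bounded and Lipschitz, then $(F,DF)\in\Gamma_p$.
\item If $(G_j,V_j)\in\Gamma_p$ for $j\le k$, $G=(G_1,\dots,G_k)$ and $\varphi\in C^1_b(\R^k)$, then $\big(\varphi(G),\sum_j\partial_j\varphi(G)V_j\big)\in\Gamma_p$. In particular, the product rule holds for bounded $G_j$.
\item Let $\chi\in C_0^\infty(M;[0,1])$, let $I\subset[0,T]$ be a compact interval, and put $\Theta=\min_{t\in I}\chi(X_t)$. Then $(\Theta,V)\in\Gamma_p$ for some $V$ with
\[
|V|\le\sqrt T\,\|\nabla\chi\|_\infty\1_{\{\Theta<1\}} .
\]
\item The class $\mathscr A_p=\{A:(\1_A,0)\in\Gamma_p\}$ is a $\sigma$-field, and $(G,0)\in\Gamma_p$ if and only if $G\in L^p(\mathscr A_p)$.
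\end{enumerate}
\end{lemma}

\begin{proof}
(a) By cutting off and mollifying, we find $f_n\in C_0^\infty(M^m)$ such that $f_n\to f$ and $\nabla f_n\to\nabla f$ boundedly and almost everywhere. This suffices, because $(X_{t_1},\dots,X_{t_m})$ has a density.

(b) Apply (a) along almost surely convergent approximations of the $G_j$, and use dominated convergence.

(c) The minima $\Theta_n$ over finer and finer grids in $I\setminus\{0\}$ converge to $\Theta$. They are covered by (a), and $D\Theta_n$ satisfies the stated bound, since $\nabla\chi=0$ at interior points where $\chi=1$. Take for $V$ a weak limit point of $D\Theta_n$. Both $\Gamma_p$ and the set defined by the bound are closed and convex, hence weakly closed.

(d) The class $\mathscr A_p$ contains $\Omega$, and is stable under complements, finite intersections and monotone limits. Approximation by simple functions gives one implication. For the other, write $\1_{\{G>c\}}$ as a bounded limit of functions $\varphi_n(G)$ and use (b).
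\end{proof}

The next lemma contains the test mentioned in the introduction. A reflecting path has many exactly equal local minima, a Brownian path has no long runs of nearly equal ones, and a perturbation of finite energy cannot hide the difference.

\begin{lemma}\label{test}
Let $I=[a,b]$. There are Borel sets $A_0,A_1\subset C(I;\R)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item If $w\in A_1$ and $h\in W^{1,2}(I)$, then $w+h\notin A_0$.
\item Let $(Y_t)_{t\ge a}$ be a reflecting Brownian motion on $[0,\infty)$ with any initial law. Almost surely, $Y|_I\in A_0$ if $\min_IY>0$, and $Y|_I\in A_1$ if $\min_IY=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level $n$, divide $I$ into closed cells $J_1,\dots,J_{2^n}$ of length $\delta=2^{-n}(b-a)$, and write $m_i(w)=\min_{J_i}w$. A \emph{block} consists of $19$ consecutive cells $J_i,\dots,J_{i+18}$. Call it \emph{flat} for $w$ if
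\begin{equation}\label{flat}
|m_{i+2j}(w)-m_{i+2j-2}(w)|\le\delta^{5/8},\qquad j=1,\dots,9,
\end{equation}
and \emph{pinned} if the minimum of $w$ on each of its cells is $0$. Let $A_0$ be the set of paths which have no flat block at all large levels. Let $A_1$ be the set of paths which, at infinitely many levels, have at least $\delta^{-1/3}$ non-overlapping pinned blocks.

(a) At such a level, one of the pinned blocks carries at most the fraction $\delta^{1/3}$ of $\|\dot h\|_2^2$. On that block the oscillation of $h$ is at most $\sqrt{19}\,\|\dot h\|_2\,\delta^{2/3}$, which is less than $\delta^{5/8}$ for large $n$. The cell minima of $w+h$ on the block all lie between the minimum and the maximum of $h$ there. So the block is flat for $w+h$.

(b) Let $w$ be a Brownian path. Given its increments within the cells $J_i,J_{i+2},\dots,J_{i+18}$, the nine differences in \eqref{flat} are independent Gaussian variables of variance $\delta$. A given block is thus flat with probability at most
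\[
\big(2\delta^{5/8}/\sqrt{2\pi\delta}\big)^9\le\delta^{9/8}.
\]
There are at most $(b-a)/\delta$ blocks, so $w\in A_0$ almost surely by the Borel--Cantelli lemma. On $\{\min_IY>0\}$ the path $Y|_I$ coincides with a Brownian path, which gives the first assertion.

For the second, let $S_0$ be the first zero of $Y$, and $S_{j+1}$ the first zero after $S_j+20\delta$. Divide $[S_j,S_j+20\delta]$ into $40$ equal parts, and call $j$ a success if $Y$ has a zero in each part. In that case $[S_j,S_j+20\delta]$ contains a pinned block, provided it lies in $I$. By the strong Markov property and scaling, successes occur independently, with a probability $c>0$ that does not depend on $\delta$.

Moreover $\P(S_{j+1}-S_j>s)\le C\sqrt{\delta/s}$. With $k=\lceil\delta^{-2/5}\rceil$ this gives
\[
\E[(S_k-S_0)\wedge1]\le2Ck\sqrt\delta\to0 .
\]
With probability tending to one, there are at least $ck/2\ge\delta^{-1/3}$ successes among $0,\dots,k-1$. Hence the probability that $S_0<b$, but level $n$ has fewer than $\delta^{-1/3}$ non-overlapping pinned blocks, tends to zero. Since $\P(S_0=b)=0$, the assertion follows.
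\end{proof}

We convert the test into smooth functions by means of the Cameron--Martin distance between compact sets, a device familiar from Wiener space (compare \cite{ES}). With $\delta$ as above and $s_i=a+i\delta$, put
\[
\pi_nw=\big(\delta^{-1/2}(w_{s_i}-w_{s_{i-1}})\big)_{1\le i\le2^n}\in\R^{2^n}.
\]

\begin{lemma}\label{sep}
Let $K_0\subset A_0$ and $K_1\subset A_1$ be compact, and let $\eps>0$. There are $n$ and a smooth $\varphi\colon\R^{2^n}\to[0,1]$ with $|\nabla\varphi|\le\eps$, such that $\varphi\circ\pi_n=j$ on $K_j$ for $j=0,1$.
\end{lemma}

\begin{proof}
The continuous functions $|\pi_nw|^2$ increase with $n$, and their limit is finite only if $w\in W^{1,2}(I)$. By Lemma~\ref{test}(a), the increasing open sets $\{|\pi_nw|>4/\eps\}$ cover the compact set $K_0-K_1$. So for some $n$ the sets $\pi_nK_0$ and $\pi_nK_1$ are at distance more than $4/\eps$. A mollification of $0\vee\big(\eps\operatorname{dist}(\cdot,\pi_nK_0)-1\big)\wedge1$ has the required properties.
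\end{proof}

Suppose now that $\partial M\neq\varnothing$. Let $\rho$ be the distance to $\partial M$, and $\mathcal U$ an open neighbourhood of $\partial M$ on which $\rho$ is smooth. There $|\nabla\rho|=1$, and so $\Hess_\rho(\nabla\rho,\cdot)=0$.

We want to apply the test to $\rho(X)$. The variation $D_h\rho(X_t)=\langle u_t^{-1}\nabla\rho(X_t),h_t\rangle$ is in general as rough as a Brownian path, so Lemma~\ref{sep} alone does not control the gradient. The rough part is, however, driven by the tangential noise only.

\begin{lemma}\label{local}
Let $I=[a,b]\subset(0,T]$ and $\chi\in C_0^\infty(\mathcal U;[0,1])$, and let $(\Theta,V)$ be as in Lemma~{\rm\ref{calc}(c)}. Then
\[
\big(\1_{E_I}\Theta^2,\ 2\,\1_{E_I}\Theta V\big)\in\Gamma_p .
\]
\end{lemma}

\begin{proof}
\textbf{(a)} \emph{The radial process.} Choose an open set $O\supset\supp\chi$ with compact closure in $\mathcal U$, and put $\zeta=\inf\{t\ge a:X_t\notin O\}\wedge b$. For $t\in I$, define
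\[
\nu_t=u_{t\wedge\zeta}^{-1}\nabla\rho(X_{t\wedge\zeta})
\]
if $X_a\in O$, and let $\nu_t$ be a fixed unit vector otherwise. Since $\nabla_N\nabla\rho=0$, It\^o's formula has no local time term:
\begin{equation}\label{dnu}
\vd\nu_t=\Sigma_t\,\vd B_t+c_t\,\vd t,\qquad\Sigma_t=\1_{\{t<\zeta\}}u_t^{-1}\Hess_\rho u_t .
\end{equation}
Here $\Sigma$ and $c$ are bounded, $|\nu_t|=1$ and $\Sigma_t\nu_t=0$. Put
\begin{equation}\label{beta}
v_t=\1_{\{t<\zeta\}}L\rho(X_t),\qquad\beta_t=\int_a^t\langle\nu_s,\vd B_s\rangle+\int_a^tv_s\,\vd s,
\end{equation}
and let $Y$ be the Skorokhod reflection at $0$ of $\rho(X_a)+\beta$. Up to time $\zeta$ we have $\vd\rho(X_t)=\vd\beta_t+\vd l_t$. Uniqueness in the Skorokhod problem gives $Y=\rho(X)$ on $[a,\zeta]$. In particular, $Y=\rho(X)$ on all of $I$ when $\Theta>0$.

Define a probability $\Q$ by
\[
\frac{\vd\Q}{\vd\P}=\exp\Big(-\int_a^bv_s\langle\nu_s,\vd B_s\rangle-\frac12\int_a^bv_s^2\,\vd s\Big).
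\]
As $v$ is bounded, this density and its inverse have moments of all orders. Under $\Q$, the process $\tilde B_t=B_t+\int_a^tv_s\nu_s\,\vd s$ is a Brownian motion. Hence so is $\beta=\int_a^\cdot\langle\nu,\vd\tilde B\rangle$, and $Y$ is a reflecting Brownian motion.

\smallskip
\textbf{(b)} \emph{Enlargement of the filtration.} Because $\Sigma\nu=0$, the process
\[
R_t=\int_a^t\Sigma_s\,\vd B_s=\int_a^t\Sigma_s\,\vd\tilde B_s
\]
is a $\Q$-martingale with $[R,\beta]=0$. We claim that it remains a $\Q$-martingale for $\mathscr G_t=\mathscr F_t\vee\sigma(\beta_r:r\in I)$.

Let $s<t$, $A\in\mathscr F_s$, and let $k\in L^2([s,b])$ be deterministic. The stochastic exponential of $\int_s^\cdot k\,\vd\beta$ has zero covariation with $R$. Therefore
\[
\E_\Q\Big[(R_t-R_s)\,\1_A\exp\Big(\int_s^bk\,\vd\beta-\frac12\int_s^bk^2\,\vd r\Big)\Big]=0 .
\]
The variables multiplying $R_t-R_s$ are total in $L^2(\mathscr G_s,\Q)$, since $\mathscr G_s$ is generated by $\mathscr F_s$ and the independent Brownian motion $(\beta_r-\beta_s)_{r\ge s}$. This proves the claim.

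\smallskip
\textbf{(c)} \emph{The approximation.} Given $\eps>0$, choose compact sets $K_j\subset A_j$ with $\P(Y\notin K_0\cup K_1)<\eps$. This is possible by Lemma~\ref{test}(b), as $\P$ and $\Q$ are equivalent. With $n$ and $\varphi$ from Lemma~\ref{sep}, put $F_\eps=\varphi(\pi_n\rho(X))$. Lemma~\ref{calc}(a) applies to $F_\eps$, and
\begin{equation}\label{close}
\P\big(\Theta>0,\ F_\eps\ne\1_{E_I}\big)<\eps .
\end{equation}

Let $\gamma_s=\delta^{-1/2}\partial_i\varphi(\pi_nY)$ for $s\in(s_{i-1},s_i]$. This step process is $\mathscr G_a$-measurable, and $\int_a^b\gamma_s^2\,\vd s\le\eps^2$. On $\{\Theta>0\}$,
\[
D_hF_\eps=\sum_i\gamma_{s_i}\big(\langle\nu_{s_i},h_{s_i}\rangle-\langle\nu_{s_{i-1}},h_{s_{i-1}}\rangle\big).
\]
Thus the time derivative of $DF_\eps$ at $s$ equals $\int_a^b\gamma\,\vd\nu$ for $s\le a$, equals $\gamma_s\nu_s+\int_s^b\gamma\,\vd\nu$ for $a<s\le b$, and vanishes for $s>b$. Consequently
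\[
\1_{\{\Theta>0\}}|DF_\eps|\le\eps+2\sqrt T\,\sup_{t\in I}\Big|\int_a^t\gamma_s\,\vd R_s+\int_a^t\gamma_sc_s\,\vd s\Big| .
\]
By (b) and the Burkholder--Davis--Gundy inequality, the right-hand side has norm at most $C\eps$ in $L^{2p}(\Q)$. It therefore has norm at most $C'\eps$ in $L^p(\P)$, with constants independent of $\eps$ and $n$.

By the product rule, $\big(F_\eps\Theta^2,\ \Theta^2DF_\eps+2F_\eps\Theta V\big)\in\Gamma_p$. Letting $\eps\to0$ and using \eqref{close} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $\partial M\ne\varnothing$. By Lemma~\ref{calc}(d), it is enough to show that $(\1_{E_I},0)\in\Gamma_p$.

Let $\psi\in C_0^\infty(M;[0,1])$ and $\Xi=\min_{[0,T]}\psi(X)$. Choose $W$ with $(\Xi,W)\in\Gamma_p$ and $|W|\le\sqrt T\|\nabla\psi\|_\infty$. For small $r>0$ there is $\chi\in C_0^\infty(\mathcal U;[0,1])$ equal to $1$ on $\supp\psi\cap\{\rho\le r\}$. Divide $I$ into $n$ equal closed intervals $I_j$, let $\Theta_j=\min_{I_j}\chi(X)$, and set
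\[
G_n=1-\prod_{j=1}^n\big(1-\1_{E_{I_j}}\Theta_j^2\big),\qquad\Omega_j=E_{I_j}\cap\{\Theta_j<1\}\cap\{\Xi>0\}.
\]
By Lemma~\ref{local} and the product rule, $(G_n,V_n)\in\Gamma_p$ for some $V_n$ with
\[
\Xi\,|V_n|\le2\sqrt T\,\|\nabla\chi\|_\infty\sum_j\1_{\Omega_j}.
\]
Outside $\bigcup_j\Omega_j$ we have $\Xi G_n=\Xi\1_{E_I}$.

Take $f\in C_0^\infty(\mathring M)$ equal to $1$ on $\supp\psi\cap\{\rho\ge r\}$. On $\Omega_j$, the process $f(X)$ takes both values $0$ and $1$ during $I_j$. It is an It\^o process with bounded coefficients. Hence $\P(\Omega_j)\le C_kn^{-k}$ for every $k$, uniformly in $j$. It follows that $\Xi V_n\to0$ and $\Xi G_n\to\Xi\1_{E_I}$ in $L^p$.

Since $(\Xi G_n,\ \Xi V_n+G_nW)\in\Gamma_p$, the distance from $(\1_{E_I},0)$ to $\Gamma_p$ is at most
\[
\|1-\Xi\|_p+\sqrt T\,\|\nabla\psi\|_\infty .
\]
As $M$ is complete and $X$ does not explode, $\psi$ can be chosen to make this arbitrarily small.
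\end{proof}

Theorem~\ref{th2} allows us to differentiate at contact times as if they were deterministic. For $0<a<T$, let $\tau_a=\inf\{t\ge a:X_t\in\partial M\}$. Quantities evaluated at $\tau_a$ are understood to be zero on $\{\tau_a>T\}$.

\begin{lemma}\label{eval}
Let $\tau=\tau_a$. For every $f\in C_0^\infty(M)$,
\begin{equation}\label{ev}
\big(f(X_\tau),\ (\,\cdot\wedge\tau)\,u_\tau^{-1}\nabla f(X_\tau)\big)\in\Gamma_2 .
\end{equation}
In particular,
\begin{equation}\label{vertical}
\big(0,\ (\,\cdot\wedge\tau)\,u_\tau^{-1}N(X_\tau)\big)\in\Gamma_2 .
\end{equation}
\end{lemma}

\begin{proof}
Round $\tau$ up to a multiple $\tau^m$ of $T/m$. The events $\{\tau^m=jT/m\}$, $j\le m$, belong to $\sigma(\C)\subset\mathscr A_2$. So the product rule gives \eqref{ev} with $\tau^m$ in place of $\tau$. Let $m\to\infty$, using the continuity of $X$ and $u$.

For \eqref{vertical}, take $f=\chi\rho$ with $\chi\in C_0^\infty(\mathcal U;[0,1])$, and let $\chi\to1$ pointwise on $\partial M$.
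\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{Part I.} Under (i), the statements (ii), (iii) and (iv) are the results 1)--3) of the introduction. Clearly (iii) implies (iii'), and (iv) implies (iv'). Applying (ii) to a product gives
\[
\E[G\,D_hF]=\E[F(G\xi-D_hG)],\qquad F,G\in\FC .
\]
Thus $D$ has a densely defined adjoint, and (ii') follows.

\smallskip
\textbf{Part II.} Let $\partial M\ne\varnothing$, with $M$ not necessarily compact, and let $\tau=\tau_{T/2}$. Then $\P(\tau\le T)>0$ by the support theorem. The pair in \eqref{vertical} is therefore non-zero, so (ii') fails.

Since $\P(X_t\in\partial M)=0$ for $t>0$, the law of $\tau$ has no atoms in $[T/2,T]$. Hence $\sigma(\C)$ contains events $A$ of arbitrarily small positive probability. Theorem~\ref{th2} provides $F_n\to\1_A$ in $L^2$ with $\mathcal E(F_n)\to0$. After composing with a smooth function, we may assume $0\le F_n\le1$. In the limit, (iii') would give $\P(A)(1-\P(A))\le r$ for all $r>0$, and (iv') would give $\log(1/\P(A))\le C$. Both are false when $\P(A)$ is small.
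\end{proof}

\section{The closable part of the energy}\label{S3}

A vector field $h\in L^2(\Omega;\HH)$, not necessarily adapted, is called \emph{admissible} if there is $\xi\in L^2$ with $\E[D_hF]=\E[F\xi]$ for all $F\in\FC$. Let $\Pi$ be the random orthogonal projection of $\HH$ onto
\[
\HH_\C=\{h\in\HH:\ h_t=0\text{ for all }t\in\C\}.
\]
Let $\mathscr B$ be the $\sigma$-field generated by the pairs $(\tau_a,X_{\tau_a})$ on $\{\tau_a\le T\}$, for rational $a$. The times $\tau_a$ are dense in $\C\setminus\{0\}$, so $\mathscr B$ records when and where the path touches the boundary.

Every non-negative quadratic form has a largest closable minorant (Simon \cite{Si}). As for energies with respect to singular measures on $\R^d$ \cite{BBS}, we find it by projecting the gradient onto the admissible directions.

\begin{theorem}\label{th3}
\begin{enumerate}[\rm(i)]
\item If $h$ is admissible, then almost surely, for all $t\in\C$,
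\begin{equation}\label{tangent}
\langle u_th_t,N(X_t)\rangle=0\qquad\text{and}\qquad\II(u_th_t,\cdot)=0 .
\end{equation}
\item The form $\mathcal E_\C(F)=\E|\Pi DF|^2$, $F\in\FC$, is closable.
\item Suppose that $d=1$, or that $\II$ is non-degenerate at every point of $\partial M$. Then $\mathcal E_\C$ is the largest closable form on $\FC$ dominated by $\mathcal E$. Moreover, each $G\in L^2(\mathscr B)$ is an $L^2$-limit of functions $F_n\in\FC$ with $\mathcal E(F_n)\to0$.
\end{enumerate}
\end{theorem}

Two lemmas prepare the proof. The first shows that the second condition in \eqref{tangent} is a pathwise consequence of the first.

\begin{lemma}\label{second}
Almost surely, every $h\in\HH$ with $\langle u_th_t,N(X_t)\rangle=0$ on $\C$ satisfies $\II(u_th_t,\cdot)=0$ on $\C$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider the times $\tau_a<T$ with $a$ rational. By the strong Markov property we may shift $\tau_a$ to $0$. Thus $X_0\in\partial M$, while $h_0$ is now arbitrary. Define $\nu$, $\Sigma$ and $\beta$ as in \eqref{dnu} and \eqref{beta}, with initial time $0$ and $X_0\in O$. As $r\to0$,
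\[
r^{-1/2}\big(\beta_{rs},\ \nu_{rs}-\nu_0\big)_{0\le s\le2}\longrightarrow\big(\langle\nu_0,B_s\rangle,\ \Sigma_0B_s\big)_{0\le s\le2}
\]
in law. The two limit processes are independent, because $\Sigma_0\nu_0=0$.

For $w\in\R^d$ and $\eps>0$, consider the event
\[
\Lambda_r=\Big\{\min_{[r,2r]}\beta<\min_{[0,r]}\beta,\quad\max_{t\in[r,2r]}\big|r^{-1/2}(\nu_t-\nu_0)-\Sigma_0w\big|<\eps\Big\}.
\]
It is defined by an open condition on the rescaled paths, which has positive probability in the limit. So $\liminf_{r\to0}\P(\Lambda_r)>0$. By Blumenthal's law, almost surely $\Lambda_{1/m}$ occurs for infinitely many $m$. This holds simultaneously for all rational $w$ and $\eps$.

If $\Lambda_r$ occurs and $2r<\zeta$, Skorokhod's formula gives a contact time $t\in[r,2r]$. Then $\langle\nu_t,h_t\rangle=\langle\nu_0,h_0\rangle=0$, and hence
\[
|\langle\nu_t-\nu_0,h_0\rangle|\le|h_t-h_0|\le\Big(2r\int_0^{2r}|\dot h_s|^2\,\vd s\Big)^{1/2}=\mathrm o(\sqrt r).
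\]
Therefore $|\langle\Sigma_0w,h_0\rangle|\le\eps|h_0|$ for all rational $w$ and $\eps$. As $\Sigma_0$ is symmetric, $\Sigma_0h_0=0$. It remains to recall that $\Hess_\rho=-\II$ on $T\partial M$.
\end{proof}

\begin{lemma}\label{interior}
Let $0<a<b\le T$, $\chi\in C_0^\infty(\mathring M;[0,1])$ and $\Theta=\min_{[a,b]}\chi(X)$. Let $k\in\HH$ vanish on $[0,a]$, and also on $[b,T]$ if $b<T$. Then $G\Theta^2k$ is admissible for every $G\in\FC$.
\end{lemma}

\begin{proof}
By the product rule and the Riesz representation theorem, it is enough to prove
\begin{equation}\label{bound}
\big|\E[\Theta^2D_kF]\big|\le C\|F\|_2,\qquad F\in\FC .
\end{equation}
By the Markov property, $\bar F=\E[F|\mathscr F_b]$ is a function of finitely many positions up to time $b$. It is smooth where $X_b\in\mathring M$, by interior parabolic regularity. The assumption on $k$ gives $\E[D_kF|\mathscr F_b]=D_k\bar F$.

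Choose a closed Riemannian manifold $\hat M$ and a drift on it which agree with $M$ and $Z$ near $\supp\chi$. Freeze the path up to time $a$, with $X_a\in\supp\chi$, and run the diffusion on $\hat M$ from the frame $u_a$. In the remaining variables, extend $\bar F$ smoothly from $\supp\chi$ to $\hat M$. Formula \eqref{IBP} on $\hat M$ extends to the closure of the graph. We apply it to the pair $(\Theta^2\bar F,\ \Theta^2D\bar F+2\Theta\bar FV)$, with $V$ from Lemma~\ref{calc}(c). This yields
\[
\big|\E[\Theta^2D_k\bar F\,|\,\mathscr F_a]\big|\le C\,\E[\Theta^2\bar F^2\,|\,\mathscr F_a]^{1/2},
\]
where $C$ does not depend on the frozen path. Both sides involve only paths which stay in $\supp\chi$ during $[a,b]$. So the inequality also holds on $M$, and taking expectations gives \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Let $\mathcal S=\{V:(0,V)\in\Gamma_2\}$. This closed subspace of $L^2(\Omega;\HH)$ is stable under multiplication by $\FC$, by the product rule. It is then stable under multiplication by all bounded random variables. Hence any $h\in\mathcal S^\perp$ satisfies $\langle h,V\rangle=0$ almost surely, for each $V\in\mathcal S$.

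By \eqref{vertical}, the first condition in \eqref{tangent} holds for such $h$ at the times $\tau_a$, and so on all of $\C$. Lemma~\ref{second} gives the second condition. Since admissible fields belong to $\mathcal S^\perp$, this proves (i).

(ii) Suppose that $F_n\to0$ in $L^2$ and $\Pi DF_n\to W$ in $L^2(\Omega;\HH)$. The fields $G\Theta^2k$ of Lemma~\ref{interior} take values in $\HH_\C$. Therefore
\[
\E[G\Theta^2\langle W,k\rangle]=\lim_{n\to\infty}\E[G\Theta^2D_kF_n]=0 .
\]
Thus $\langle W,k\rangle=0$ almost surely on $\{\Theta>0\}$. Let $a$, $b$ and $k$ run through countable dense families, including $b=T$, and let the sets $\{\chi>0\}$ exhaust $\mathring M$. It follows that, almost surely, $W$ is orthogonal to each element of $\HH$ with compact support in $(0,T]\setminus\C$. These elements are dense in $\HH_\C$, and $W\in\HH_\C$. So $W=0$.

(iii) Now \eqref{tangent} means that $h\in\HH_\C$. By the proof of (i), all fields in $\mathcal S^\perp$ are $\HH_\C$-valued. Hence $\mathcal S$ contains every $V\in L^2(\Omega;\HH)$ with $\Pi V=0$, and so
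\begin{equation}\label{proj}
(G,V)\in\Gamma_2\quad\Longrightarrow\quad(G,\Pi V)\in\Gamma_2 .
\end{equation}
For $F\in\FC$ we thus find $F_n\in\FC$ with $F_n\to F$ and $\mathcal E(F_n)\to\mathcal E_\C(F)$. A closable form $\mathcal E'\le\mathcal E$ is lower semicontinuous on $\FC$, whence $\mathcal E'(F)\le\mathcal E_\C(F)$.

Finally, $\Pi$ annihilates the second entry of \eqref{ev}. By \eqref{proj}, $(f(X_{\tau_a}),0)\in\Gamma_2$ for all $f\in C_0^\infty(M)$. Together with Theorem~\ref{th2} and Lemma~\ref{calc}(d), this gives $\mathscr B\subset\mathscr A_2$, which is the last assertion.
\end{proof}

\begin{remark}
The hypothesis in (iii) cannot be dropped. On the flat cylinder $S^1\times[0,1]$ with $Z=0$, every deterministic $h$ in the direction of $S^1$ is admissible, by the Cameron--Martin theorem. We do not determine the closable part for degenerate $\II$.
\end{remark}

\section{Conditional inequalities on convex domains}\label{S4}

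In this section $M$ is the closure of a bounded convex domain in $\R^d$ with smooth boundary, and $Z=0$. In this case the information contained in $\mathscr B$ is the only obstruction to 2) and 3).

\begin{theorem}\label{th4}
For all $F\in\FC$,
\begin{align}
\E\big|F-\E[F|\mathscr B]\big|^2&\le\E|\Pi DF|^2,\label{cP}\\
\E\Big[F^2\log\frac{F^2}{\E[F^2|\mathscr B]}\Big]&\le2\,\E|\Pi DF|^2 .\label{cLS}
\end{align}
Suppose in addition that $d=1$ or that $\II$ is positive definite. Then $G\in L^2$ is an $L^2$-limit of functions $F_n\in\FC$ with $\mathcal E(F_n)\to0$ if and only if $G$ is $\mathscr B$-measurable.
\end{theorem}

We approximate $\mathscr B$ from above. Divide $[0,T]$ into $2^n$ equal closed cells, and let $\C_n$ be the union of $\{0\}$ and the cells that meet $\C$. Let $\mathscr B_n\supset\mathscr B$ be generated by $\C_n$ and $X|_{\C_n}$.

\begin{lemma}\label{gibbs}
\begin{enumerate}[\rm(a)]
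\item Given $\mathscr B_n$, the restrictions of $X$ to the components of $[0,T]\setminus\C_n$ are independent Brownian bridges conditioned to stay in $\mathring M$. On a component containing $T$, the right end is free.
\item For $F\in\FC$, we have $\E[F|\mathscr B_n]\to\E[F|\mathscr B]$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a possible value $S$ of $\C_n$, the event $\{\C_n=S\}$ is the intersection of two events. The first, that each cell in $S$ meets $\C$, depends only on $X|_S$. The second is that $X$ stays in $\mathring M$ on the closure of $[0,T]\setminus S$. Since $X$ is a Markov process which moves as a Brownian motion until it hits $\partial M$, the claim follows.

(b) Let $p_t$ be the Dirichlet heat kernel of $\frac12\Delta$, and $\phi>0$ the first Dirichlet eigenfunction. On a bounded smooth domain,
\[
q_t(y,z)=\frac{p_t(y,z)}{\phi(y)\phi(z)}
\]
extends to a positive continuous function on $(0,\infty)\times M\times M$. This follows from boundary regularity and Hopf's lemma; see also \cite{DS}.

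Almost surely, neither $T$ nor any of the times $t_i$ occurring in $F$ belongs to $\C$. For large $n$ they all lie outside $\C_n$, and the components of $[0,T]\setminus\C_n$ containing them increase to components of $(0,T]\setminus\C$. Consider such a component $(a_n,b_n)\uparrow(a,b)$, containing the times $r_1<\dots<r_m$ among the $t_i$. By (a), the conditional density of $(X_{r_1},\dots,X_{r_m})$ with respect to $\prod_j\phi(y_j)^2\,\vd y_j$ is
\[
\frac{q_{r_1-a_n}(X_{a_n},y_1)\,q_{r_2-r_1}(y_1,y_2)\cdots q_{b_n-r_m}(y_m,X_{b_n})}{q_{b_n-a_n}(X_{a_n},X_{b_n})} .
\]
It converges uniformly to a density that depends only on $(a,b,X_a,X_b)$.

For the component $(a_n,T]$ we may assume $r_m=T$. The density is then proportional to
\[
q_{r_1-a_n}(X_{a_n},y_1)\cdots q_{r_m-r_{m-1}}(y_{m-1},y_m)/\phi(y_m),
\]
and it converges in $L^1$ to a density that depends only on $(a,X_a)$.

Thus $\E[F|\mathscr B_n]$ has a $\mathscr B$-measurable limit. As $\mathscr B\subset\mathscr B_n$, this limit is $\E[F|\mathscr B]$.
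\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Condition on $\mathscr B_n$, and consider the vector $(X_{t_i})_{t_i\notin\C_n}$. By Lemma~\ref{gibbs}(a), its law is a non-degenerate Gaussian measure, that of the unconditioned bridges, multiplied by a normalized weight. The weight is the probability that the bridges through the given points stay in $\mathring M$. Since $\mathring M$ is convex, Pr\'ekopa's theorem shows that it is a log-concave function of these points (see \cite{BL}).

A probability measure with log-concave density relative to a Gaussian measure of covariance $K$ satisfies
\[
\Var(f)\le\int\langle K\nabla f,\nabla f\rangle,\qquad\Ent(f^2)\le2\int\langle K\nabla f,\nabla f\rangle;
\]
see \cite{BL,BE,BoL}. In our case $\langle K\nabla f,\nabla f\rangle=|\Pi_nDF|^2$, where $\Pi_n$ is the projection onto the Cameron--Martin space $\{h\in\HH:h|_{\C_n}=0\}$ of the bridges. This space is contained in $\HH_\C$, so $|\Pi_nDF|\le|\Pi DF|$. Taking expectations, we obtain \eqref{cP} and \eqref{cLS} with $\mathscr B_n$ in place of $\mathscr B$. Lemma~\ref{gibbs}(b), applied to $F$ and to $F^2$, allows us to let $n\to\infty$.

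If $F_n\to G$ in $L^2$ and $\mathcal E(F_n)\to0$, then \eqref{cP} gives $G=\E[G|\mathscr B]$. The converse is Theorem~\ref{th3}(iii).
\end{proof}

\end{document}
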